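\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\nph}{\varphi}
\newcommand{\wt}{\mathbin{\bar\otimes}}

\begin{document}

\title{Exact factorisations of absolutely dilatable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every absolutely dilatable $\cl D'$-bimodule map on $\cl B(H)$ factorises exactly, through a unitary in $\cl D\wt\cl N$ with $\cl N$ a ${\rm II}_1$ factor, and that exactness can be achieved within each of the local, quantum and approximately quantum types. The characterisation is obtained for inner completely positive maps on an arbitrary factor equipped with an arbitrary normal semi-finite faithful weight. We show that the $\sigma$-finite von Neumann algebras on which it holds for all weights are precisely the direct sums of factors and an abelian algebra. For traces it fails on $M_9\otimes L^\infty(0,1)$; we also show that no algebra with separable predual is an ancilla for all factorisable channels on $M_9$.
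\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A completely positive map is absolutely dilatable if its powers are compressions of the powers of a single automorphism, which acts on a larger von Neumann algebra and preserves a trace or a state. The notion goes back to B. K\"ummerer \cite{ku1}. In the presence of a faithful normal state it is equivalent to factorisability in the sense of C. Anantharaman-Delaroche \cite{ade}; see \cite[Theorem 4.4]{hm}. U. Haagerup and M. Musat \cite[Theorem 2.2]{hm} identified the factorisable trace-preserving maps on $M_n$ as those of the form
\begin{equation}\label{eq_intro}
\Phi(x) = (\id\otimes\tau)(D^*(x\otimes 1)D),
\end{equation}
where $D$ is a unitary in $M_n\otimes\cl N$ and the ancilla $(\cl N,\tau)$ is a finite tracial von Neumann algebra. C. Duquet and C. Le Merdy \cite{dlem} found the corresponding description of absolutely dilatable measurable Schur multipliers.

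The two settings were brought together by A. Chatzinikolaou, I. G. Todorov and L. Turowska. For a von Neumann algebra $\cl D\subseteq\cl B(H)$, they proved in \cite[Theorem 2.3]{ctt} that the absolutely dilatable $\cl D'$-bimodule maps on $\cl B(H)$ are again given by (\ref{eq_intro}). Their unitary, however, is only known to lie in $\cl D\wt\cl B(K)$, where $K$ is a Hilbert space on which $\cl N$ acts, and it is subject to two side conditions: conjugation by $D$ must carry $\cl B(H)\otimes 1$ into $\cl B(H)\wt\cl N$, and must preserve the trace there. They call the factorisation \emph{exact} if $D\in\cl D\wt\cl N$, in which case both conditions are automatic. For separable $H$, they obtain exactness when $\cl D$ is maximal abelian or the ancilla is abelian \cite[Corollary 3.5 and Theorem 3.7]{ctt}. In the subsequent paper \cite{bctt}, the exact form serves as the definition of factorisability.

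In Section \ref{s_char} we show that exactness always holds, and that neither the type of $\cl B(H)$ nor the trace is responsible for this. The normal completely positive $\cl D'$-bimodule maps are those with Kraus operators in $\cl D$, a condition which makes sense in any von Neumann algebra containing $\cl D$. Our main result, Theorem \ref{th_main}, concerns an arbitrary factor $\cl A\supseteq\cl D$ with an arbitrary normal semi-finite faithful weight $\nph$. It states that a map on $\cl A$ with Kraus operators in $\cl D$ is absolutely dilatable if and only if
$$\Phi(x) = (\id\otimes\psi)(D^*(x\otimes 1)D), \ \ \ x\in\cl A,$$
where $\psi$ is a faithful normal state on a von Neumann algebra $\cl N$ and $D\in\cl D\wt\cl N$ is a unitary in the centraliser of $\nph\otimes\psi$. When $\nph$ is a trace, $\cl N$ can be taken to be a ${\rm II}_1$ factor. In Section \ref{s_type} we return to $\cl B(H)$ and prove that each of the four classes in the hierarchy of \cite{ctt} coincides with its exact counterpart, for all $H$ and $\cl D$.

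Section \ref{s_centre} determines how far the assumption that $\cl A$ is a factor can be relaxed. For every $\sigma$-finite algebra, the characterisation survives if the ancilla is allowed to vary over the centre (Theorem \ref{th_central}). With a fixed ancilla, it holds for all weights if and only if $\cl A$ is a direct sum of factors and an abelian algebra (Theorem \ref{th_weights}). For traces there is a subtler obstruction, coming from relative property (T). It also shows that the factorisable channels on $M_9$ have no common ancilla with separable predual; for comparison, M. Musat and M. R{\o}rdam \cite{mr} exhibited channels that require an ancilla of type ${\rm II}_1$. Our classification for traces (Theorem \ref{th_traces}) is not quite complete: it leaves undecided the algebras of type ${\rm I}_k$, $3\leq k\leq 8$, with diffuse centre.

We rely on several earlier ideas. Lemma \ref{l_exp} is a form of a theorem of F. Combes and C. Delaroche \cite{cd}. The proof of Theorem \ref{th_main} uses Connes' $2\times 2$ matrix trick in one direction, and in the other K\"ummerer's coupling to a Bernoulli shift, which also underlies \cite{dlem,ctt}. The rigidity argument in Section \ref{s_centre} is due to R. Nicoara, S. Popa and R. Sasyk \cite{nps}, following N. Ozawa \cite{oz}; our contribution there is to encode it in a single channel.

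\section{A characterisation over arbitrary factors}\label{s_char}

The aim of this section is Theorem \ref{th_main}. We first fix our terminology and collect the facts from modular theory that will be used.

Subalgebras and *-homomorphisms are unital. We write $\cl Z(\cl A)$ for the centre of a von Neumann algebra $\cl A$, $\epsilon_{i,j}$ for matrix units, and $[\,\cdot\,]$ for closed linear span. A \emph{weight} is always normal, semi-finite and faithful. We denote by $\sigma^\nph$ the modular group of a weight $\nph$, by $[\nph':\nph]_t$ the Connes cocycle, and by $\cl A^\nph$ the centraliser; a unitary $u$ lies in $\cl A^\nph$ precisely when $\nph(u^*\cdot u)=\nph$. An \emph{extension} of $\cl A$ is a pair $(\cl M,E)$, where $\cl M\supseteq\cl A$ is a von Neumann algebra and $E:\cl M\to\cl A$ is a faithful normal conditional expectation. The following can be found in \cite[Sections VIII.3 and IX.4]{tak}.
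\begin{itemize}
\item[(M1)] If $(\cl M,E)$ is an extension of $\cl A$ and $\nph,\nph'$ are weights on $\cl A$, then $\nph\circ E$ is a weight, $\sigma^{\nph\circ E}$ restricts to $\sigma^\nph$, and $[\nph'\circ E:\nph\circ E]_t=[\nph':\nph]_t$.
\item[(M2)] If a weight $\omega$ is semi-finite on a $\sigma^\omega$-invariant von Neumann subalgebra, there is a unique normal $\omega$-preserving conditional expectation onto that subalgebra.
\item[(M3)] The map $\chi\mapsto[\chi:\omega]$ is a bijection from the weights onto the strongly continuous unitary $\sigma^\omega$-cocycles, and $\sigma_t^\chi=[\chi:\omega]_t\,\sigma^\omega_t(\cdot)\,[\chi:\omega]_t^*$.
\end{itemize}

Fix a weight $\nph$ on $\cl A$. A \emph{Markov embedding} of $(\cl A,\nph)$ into $(\cl M,\omega)$ is a normal *-monomorphism $J$ admitting a normal unital completely positive left inverse $E_J$ such that $\omega=\nph\circ E_J$. A map $\Phi:\cl A\to\cl A$ is \emph{factorisable} if $\Phi=E_\alpha\circ\beta$ for two Markov embeddings $\alpha,\beta$ into the same pair $(\cl M,\omega)$. It is \emph{absolutely dilatable} if there are a Markov embedding $J$ into some $(\cl M,\omega)$ and an $\omega$-preserving automorphism $U$ of $\cl M$ with
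$$\Phi^n=E_J\circ U^n\circ J,\ \ \ n\in\bb Z_+.$$
If $\nph$ is a trace then, by (M1), Markov embeddings take values in $\cl M^\omega$, and after replacing $\cl M$ by $\cl M^\omega$ we may assume that $\omega$ is a trace. We thus recover the definition used in \cite{dlem,ctt}.

Given a von Neumann subalgebra $\cl D\subseteq\cl A$, we call $\Phi$ \emph{$\cl D$-inner} if
$$\Phi(x)=\sum_{i\in\bb I}a_i^*xa_i,\ \ \ x\in\cl A,$$
for some $a_i\in\cl D$, the series being weak* convergent. If $\cl D=\cl A$, we say that $\Phi$ is \emph{inner}. The $\cl D$-inner maps on $\cl B(H)$ are the normal completely positive $\cl D'$-bimodule maps (see \cite{bs} and \cite[Section 2]{ctt}).

For a von Neumann algebra $\cl N$ with a faithful normal state $\psi$, and $D\in\cl A\wt\cl N$, set
$$\Phi_D(x)=(\id\otimes\psi)(D^*(x\otimes 1)D),\ \ \ x\in\cl A.$$
An \emph{exact factorisation} of $\Phi$, with \emph{ancilla} $(\cl N,\psi)$, is a unitary $D\in(\cl A\wt\cl N)^{\nph\otimes\psi}$ such that $\Phi=\Phi_D$. We will repeatedly use the slice map property \cite{kraus}: an operator lies in a tensor product of von Neumann algebras whenever its left and right slices lie in the respective algebras.

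In the three lemmas below, $(\cl M,E)$ is an extension of $\cl A$, and
$$\cl N=\cl A'\cap\cl M,\qquad \cl P=\cl A\vee\cl N.$$

\begin{lemma}\label{l_exp}
There is a normal conditional expectation $G:\cl M\to\cl P$ such that $F\circ G=F$ for every normal completely positive $\cl A$-bimodule map $F:\cl M\to\cl A$.
\end{lemma}

\begin{proof}
Choose a weight $\nph$ on $\cl A$ and let $\omega=\nph\circ E$. The group $\sigma^\omega$ leaves $\cl A$ invariant, and hence also $\cl N$ and $\cl P$. The restriction $\omega|_{\cl P}=\nph\circ E|_{\cl P}$ is semi-finite. Let $G$ be the expectation onto $\cl P$ provided by (M2).

Suppose first that $F$ is a faithful normal conditional expectation, and put $c_t=[\nph\circ F:\omega]_t$. The modular groups of $\nph\circ F$ and $\omega$ agree on $\cl A$, so $c_t\in\cl N\subseteq\cl P$. By (M3), $c_t=[\chi:\omega|_{\cl P}]_t$ for a weight $\chi$ on $\cl P$. By (M1), $[\chi\circ G:\omega]_t=c_t$, and therefore $\chi\circ G=\nph\circ F$. It follows that $\nph\circ F\circ G=\nph\circ F$. Thus $F$ and $F\circ G$ are both $(\nph\circ F)$-preserving expectations onto $\cl A$, and they coincide by (M2). In particular, $E\circ G=E$.

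For a general $F$, the element $c=1+F(1)$ is invertible and central in $\cl A$, and $c^{-1}(E+F)$ is a faithful normal conditional expectation. Hence $(E+F)\circ G=E+F$, and so $F\circ G=F$.
\end{proof}

\begin{lemma}\label{l_inner}
The following are equivalent, for $y\in\cl M$:
\begin{itemize}
\item[(i)] the map $x\mapsto E(y^*xy)$ on $\cl A$ is inner;
\item[(ii)] $y\in\cl P$.
\end{itemize}
If the map in {\rm (i)} is $\cl D$-inner, then $E(ny)\in\cl D\vee\cl Z(\cl A)$ for all $n\in\cl N$.
\end{lemma}

\begin{proof}
Let $\cl A\subseteq\cl B(H)$ and take the minimal Stinespring dilation of $E$. Thus $\cl M$ acts normally on a Hilbert space $\tilde H=[\cl MVH]$, where $V:H\to\tilde H$ is an isometry with $V^*zV=E(z)$ for $z\in\cl M$, and $xV=Vx$ for $x\in\cl A$. The formula $\rho(x')zV\xi=zVx'\xi$ defines a *-representation $\rho$ of the commutant $\cl A'\subseteq\cl B(H)$, which commutes with $\cl M$. Set
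$$\cl T=\{T\in\cl B(H,\tilde H): Tx=xT,\ Tx'=\rho(x')T \mbox{ for all } x\in\cl A,\ x'\in\cl A'\}.$$
Then $\cl NV\subseteq\cl T$. For $S,T\in\cl T$, the map $z\mapsto S^*zT$ is a normal $\cl A$-bimodule map from $\cl M$ into $\cl A''=\cl A$, and it is completely positive when $S=T$. By Lemma \ref{l_exp} and polarisation,
\begin{equation}\label{eq_pol}
S^*zT=S^*G(z)T,\ \ \ z\in\cl M,\ S,T\in\cl T.
\end{equation}

(i)$\Rightarrow$(ii) Write $E(y^*xy)=\sum_{i\in\bb I} a_i^*xa_i$, and let $a:H\to H\otimes\ell^2(\bb I)$ be the column with entries $a_i$. The assignment $(x\otimes 1)a\xi\mapsto xyV\xi$, where $x\in\cl A$ and $\xi\in H$, preserves inner products. It therefore extends to a partial isometry $W$ with initial space $[(\cl A\otimes 1)aH]$. This space reduces both $\cl A\otimes 1$ and $\cl A'\otimes 1$, and
$$W(x\otimes 1)=xW,\qquad W(x'\otimes 1)=\rho(x')W,\ \ \ x\in\cl A,\ x'\in\cl A'.$$
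Hence the entries $T_i$ of the row $W$ belong to $\cl T$. Since $yV=Wa$, we obtain
\begin{equation}\label{eq_exp}
E(zy)=\sum_{i\in\bb I}(V^*zT_i)a_i,\ \ \ z\in\cl M,
\end{equation}
with strong convergence. Take $z=(y-G(y))^*$, so that $G(z)=0$. By (\ref{eq_pol}) and (\ref{eq_exp}), $E(zy)=0$. Moreover, $E(zG(y))=E(G(z)G(y))=0$. Subtracting, we get $E(zz^*)=0$, and hence $y=G(y)\in\cl P$.

If $n\in\cl N$, the element $V^*nT_i$ of $\cl A$ commutes with $\cl A$. The last assertion of the lemma thus follows from (\ref{eq_exp}).

(ii)$\Rightarrow$(i) Choose a maximal family $(T_i)$ of non-zero partial isometries in $\cl T$ with orthogonal ranges, and let $Q=\sum_iT_iT_i^*$. The space $\cl T$ contains $(1-Q)\cl T$ and is stable under polar decomposition, so maximality gives $(1-Q)\cl T=\{0\}$. Thus $Q$ acts as the identity on $[\cl NVH]=[\cl PVH]$, and
$$E(y^*xy)=V^*y^*xQyV=\sum_i(T_i^*yV)^*x(T_i^*yV),\ \ \ x\in\cl A.$$
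As $T_i^*yV\in\cl A$, this map is inner.
\end{proof}

The first assertion of the next lemma is due to M. Takesaki \cite{tak72}.

\begin{lemma}\label{l_split}
Suppose that $\cl A$ is a factor. Then $\psi=E|_{\cl N}$ is a faithful normal state, and $xn\mapsto x\otimes n$ identifies $(\cl P,E|_{\cl P})$ with $(\cl A\wt\cl N,\id\otimes\psi)$. If $y\in\cl M$ and the map $x\mapsto E(y^*xy)$ is $\cl D$-inner, then $y\in\cl D\wt\cl N$.
\end{lemma}

\begin{proof}
We have $E(\cl N)\subseteq\cl Z(\cl A)=\bb C$. Let $\xi_\psi$ be the cyclic vector of $L^2(\cl N,\psi)$. In the notation of the previous proof, $nV\xi\mapsto\xi\otimes n\xi_\psi$ extends to a unitary from $[\cl PVH]$ onto $H\otimes L^2(\cl N,\psi)$, which carries $xn$ to $x\otimes n$. Since $E$ is faithful, $\cl P$ acts faithfully on $[\cl PVH]$, and the first assertion follows.

By Lemma \ref{l_inner}, $y\in\cl A\wt\cl N$, and its slices along the functionals $\psi(n\,\cdot)$, $n\in\cl N$, lie in $\cl D$. These functionals are norm dense in $\cl N_*$, because $\psi$ is faithful. Hence $y\in\cl D\wt\cl N$.
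\end{proof}

\begin{theorem}\label{th_main}
Let $\cl A$ be a factor, $\nph$ a weight on $\cl A$, and $\cl D\subseteq\cl A$ a von Neumann subalgebra. For a map $\Phi:\cl A\to\cl A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is $\cl D$-inner and absolutely dilatable;
\item[(ii)] $\Phi$ is $\cl D$-inner and factorisable;
\item[(iii)] $\Phi$ has an exact factorisation $D\in\cl D\wt\cl N$, for some ancilla $(\cl N,\psi)$.
\end{itemize}
The ancilla can be chosen so that $\cl N_*$ is separable if $\cl A_*$ is, and so that $\cl N$ is a ${\rm II}_1$ factor with trace $\psi$ if $\nph$ is a trace.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $\alpha=J$ and $\beta=U\circ J$, with $E_\beta=E_J\circ U^{-1}$.

(ii)$\Rightarrow$(iii) Let $\Phi=E_\alpha\circ\beta$, where $\alpha$ and $\beta$ are Markov embeddings into $(\cl M,\omega)$, and $\omega$ is a trace if $\nph$ is. Regard $\cl A$ as a subalgebra of $M_2(\cl M)$ via $x\mapsto{\rm diag}(\alpha(x),\beta(x))$. The map
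$$E\big((z_{i,j})_{i,j}\big)=\tfrac12\big(E_\alpha(z_{1,1})+E_\beta(z_{2,2})\big)$$
makes $M_2(\cl M)$ an extension of $\cl A$, and $\nph\circ E=\frac12\tr\otimes\,\omega$. In particular, the scalar matrices
$$p_1=\epsilon_{1,1},\qquad p_2=\epsilon_{2,2},\qquad w=\epsilon_{2,1}$$
lie in the centraliser of $\nph\circ E$. Let $\cl L=\cl A'\cap M_2(\cl M)$ and $\chi=E|_{\cl L}$. Then $p_1,p_2\in\cl L$ and $\chi(p_1)=\chi(p_2)=\frac12$.

For $x\in\cl A$ we have $w^*xw={\rm diag}(\beta(x),0)$, and so $E(w^*xw)=\frac12\Phi(x)$. By Lemma \ref{l_split}, $w\in\cl D\wt\cl L$ and
\begin{equation}\label{eq_w}
w^*w=1\otimes p_1,\quad ww^*=1\otimes p_2,\quad \Phi(x)=2(\id\otimes\chi)(w^*(x\otimes1)w).
\end{equation}
The subalgebra $\cl A\wt\cl L$ is the range of a $(\nph\circ E)$-preserving expectation, and $\nph\circ E$ restricts to $\nph\otimes\chi$ on it. By (M1), $w$ is fixed by $\sigma^\nph\otimes\sigma^\chi$, and $p_1,p_2\in\cl L^\chi$. Moreover, $\chi$ is a trace if $\nph$ is.

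The set of slices $(f\otimes\id)(w)$, $f\in\cl A_*$, is $\sigma^\chi$-invariant. We may therefore replace $\cl L$ by the von Neumann algebra these slices generate, which contains $p_1$ and $p_2$ by (\ref{eq_w}). After this replacement, $\cl L_*$ is separable if $\cl A_*$ is.

It remains to make $p_1$ and $p_2$ equivalent in the centraliser of a larger algebra. Let
$$\hat{\cl L}=\Big(\overline{\bigotimes}_{k\in\bb Z}(\cl L,\chi)\Big)\rtimes\bb Z$$
be the crossed product by the shift, with its canonical state $\hat\chi$, and identify $\cl L$ with the zeroth leg. Then $\sigma^{\hat\chi}$ restricts to $\sigma^\chi$ on $\cl L$ and fixes the unitary $s$ implementing the shift. The algebra $\{p_1,s\}''\subseteq\hat{\cl L}^{\hat\chi}$ is the group measure space algebra of the Bernoulli shift on $\{1,2\}^{\bb Z}$, and is thus a ${\rm II}_1$ factor. As $p_1$ and $p_2$ have the same trace, it contains an element $v$ with $v^*v=p_2$ and $vv^*=p_1$. Set
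$$\cl N=p_1\hat{\cl L}p_1,\qquad \psi=2\hat\chi|_{\cl N},\qquad D=(1\otimes v)w.$$
Then $D$ is a unitary in $\cl D\wt\cl N$, fixed by $\sigma^\nph\otimes\sigma^\psi$, and
$$D^*(x\otimes p_1)D=w^*(x\otimes p_2)w=w^*(x\otimes 1)w.$$
By (\ref{eq_w}), $\Phi=\Phi_D$.

Clearly, $\cl N_*$ is separable if $\cl L_*$ is. Suppose that $\chi$ is a trace. The Fourier coefficients of a central element of $\hat{\cl L}$ are shift invariant, and hence scalar. Commutation with $p_1$ forces all but the zeroth one to vanish. Thus $\hat{\cl L}$ is a ${\rm II}_1$ factor, and so is its corner $\cl N$.

(iii)$\Rightarrow$(i) Let $(\xi_i)$ be an orthonormal basis of $L^2(\cl N,\psi)$, and let $a_i\in\cl D$ be the slice of $D$ along $\langle\,\cdot\,\xi_\psi,\xi_i\rangle$. Then $\Phi(x)=\sum_ia_i^*xa_i$, so $\Phi$ is $\cl D$-inner.

Equip $\cl M=\cl A\wt\overline{\bigotimes}_{k\in\bb Z}(\cl N,\psi)$ with the product weight $\omega$, and let $J(x)=x\otimes 1$. Denote by $S$ the automorphism that moves the $k$-th copy of $\cl N$ to the $(k+1)$-st, and by $D_k$ the unitary $D$ placed on $\cl A$ and the $k$-th copy. As $D_0\in\cl M^\omega$, the automorphism $U(z)=D_0^*S(z)D_0$ preserves $\omega$. By induction,
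\begin{equation}\label{eq_Un}
U^n(J(x))=D_0^*\cdots D_{n-1}^*J(x)D_{n-1}\cdots D_0.
\end{equation}
Applying $\psi$ to the copy with index $n-1$ turns (\ref{eq_Un}) into $U^{n-1}(J(\Phi(x)))$. A second induction yields $E_J\circ U^n\circ J=\Phi^n$.
\end{proof}

Taking $(\cl A,\nph)=(\cl B(H),\tr)$, we obtain the exact form of \cite[Theorem 2.3]{ctt}.

\begin{corollary}\label{c_BH}
Let $H$ be a Hilbert space and $\cl D\subseteq\cl B(H)$ a von Neumann algebra. For a map $\Phi:\cl B(H)\to\cl B(H)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is an absolutely dilatable $\cl D'$-bimodule map;
\item[(ii)] $\Phi=\Phi_D$ for a ${\rm II}_1$ factor $(\cl N,\tau)$ and a unitary $D\in\cl D\wt\cl N$.
\end{itemize}
If $H$ is separable, then $\cl N$ can be chosen with separable predual, and $\Phi$ has an absolute dilation on an algebra with separable predual.
\end{corollary}

\begin{remark}\rm
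The last sentence of Corollary \ref{c_BH} shows that, for separable $H$, the standing separability assumption of \cite[Section 3]{ctt} is always satisfied. Theorem \ref{th_main} also applies to $\cl B(H)$ with a non-tracial weight. The condition on $D$ then expresses conservation of the total modular energy.
\end{remark}

\begin{remark}\rm
Innerness is automatic for normal completely positive maps on $\cl B(H)$, but cannot be omitted from Theorem \ref{th_main}. On a ${\rm II}_1$ factor, the map $x\mapsto\tau(x)1$ is dilated by the shift on the infinite tensor power. It is not inner, since for $a\neq0$ the inequality $a^*pa\leq\tau(p)1$ fails for suitable projections $p$ of small trace.
\end{remark}

\section{The type of the ancilla}\label{s_type}

The proof of Theorem \ref{th_main} enlarges the ancilla considerably. We now show that, for $(\cl B(H),\tr)$, exactness can be attained without changing its type. Throughout this section, $H$ is an arbitrary Hilbert space and $\cl D\subseteq\cl B(H)$ is a von Neumann algebra.

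A von Neumann algebra $\cl N$ with a faithful normal tracial state $\tau$ is of type ${\rm loc}$ if it is abelian, of type ${\rm q}$ if it is finite dimensional, and of type ${\rm qa}$ if it has a trace-preserving embedding into a tracial ultraproduct of matrix algebras. Every such pair $(\cl N,\tau)$ is of type ${\rm qc}$. Let $\mathfrak D_{{\rm t},\cl D}(H)$ be the set of $\cl D'$-bimodule maps of the form
\begin{equation}\label{eq_pi}
\Phi=(\id\otimes\tau)\circ\pi,
\end{equation}
where $\cl N$ is of type ${\rm t}$ and $\pi:\cl B(H)\to\cl B(H)\wt\cl N$ is a normal trace-preserving *-homomorphism. Both the unitaries of \cite[Theorem 2.3]{ctt} and the automorphisms of \cite[Remark 2.4]{ctt} give rise to such a $\pi$, so this set contains the class denoted in the same way in \cite{ctt}. Let $\mathfrak D^{\rm ex}_{{\rm t},\cl D}(H)$ be the subset of all maps $\Phi_D$, where $D\in\cl D\wt\cl N$ is unitary and $\cl N$ is of type ${\rm t}$.

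\begin{theorem}\label{th_types}
For each ${\rm t}\in\{{\rm loc},{\rm q},{\rm qa},{\rm qc}\}$, we have
$\mathfrak D_{{\rm t},\cl D}(H)=\mathfrak D^{\rm ex}_{{\rm t},\cl D}(H)$.
\end{theorem}

\begin{proof}
A $\cl D'$-bimodule map of the form (\ref{eq_pi}) is $\cl D$-inner and factorisable, so the case ${\rm t}={\rm qc}$ is contained in Theorem \ref{th_main}.

For the other cases, fix matrix units in $\cl B(H)$ and an index $0$, and let $q=\pi(\epsilon_{0,0})$. Writing $T$ for the centre-valued trace of $\cl N$, let $h=\sum_iT(q_{i,i})$ be the extended centre-valued trace of $q$. Since $\pi$ preserves the trace, $\tau(h)=1$.

Assume that $h=1$. The projections $q$ and $\epsilon_{0,0}\otimes1$ are then finite and have the same centre-valued trace, so there is $v\in\cl B(H)\wt\cl N$ with $v^*v=q$ and $vv^*=\epsilon_{0,0}\otimes 1$. As in \cite[Lemma 2.1]{hm},
$$D=\sum_i(\epsilon_{i,0}\otimes1)v\pi(\epsilon_{0,i})$$
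is a unitary in $\cl B(H)\wt\cl N$ with $\pi(x)=D^*(x\otimes1)D$. Thus $\Phi=\Phi_D$, and $D\in\cl D\wt\cl N$ by Lemma \ref{l_split}. It therefore suffices to arrange that $h=1$, by enlarging $\cl N$ within its type.

If ${\rm t}={\rm qa}$, replace $\cl N$ by an ultraproduct of matrix algebras containing it. This is a factor, so $h=1$.

If ${\rm t}={\rm loc}$, no enlargement is needed. The projections $\pi(\epsilon_{i,i})$ are equivalent to $q$ and add up to $1$, so $q$ has central support $1$. Hence $q$ dominates an abelian projection with central support $1$, and $h\geq 1$. Together with $\tau(h)=1$, this gives $h=1$.

Finally, let ${\rm t}={\rm q}$ and $\cl N=\oplus_{k=1}^rM_{n_k}$. The components $h_k$ of $h$ lie in $n_k^{-1}\bb Z$. The weights that $\tau$ gives to the summands of $\cl N$ form a point of the polytope
$$\Big\{\lambda\in\bb R_+^r:\sum_k\lambda_k=1,\ \sum_k\lambda_kh_k=1\Big\},$$
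whose vertices are rational. Hence $\tau=\sum_jc_j\tau_j$ is a finite convex combination, with $c_j>0$, of tracial states $\tau_j$ having rational weights and satisfying $\tau_j(h)=1$. Each $\tau_j$ is the composition of a *-homomorphism $\rho_j:\cl N\to M_{m_j}$ with the normalised trace. Give $M_{m_j}$ the weight $c_j$ in $\oplus_jM_{m_j}$. Then $\oplus_j\rho_j$ is a trace-preserving embedding, and the new $h$ has components $\tau_j(h)=1$.
\end{proof}

In \cite[Theorem 3.4 (ii) and Corollary 3.5]{ctt}, approximation by finite dimensional ancillas is considered for exact factorisations over a finite algebra $\cl D$ in standard form, and for maximal abelian $\cl D$. Theorem \ref{th_types} allows us to treat every $\cl D$.

\begin{corollary}\label{c_closure}
A normal unital trace-preserving map on $\cl B(H)$ belongs to $\mathfrak D_{{\rm qa},\cl D}(H)$ if and only if it is a point-weak* limit of elements of $\mathfrak D_{{\rm q},\cl D}(H)$.
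\end{corollary}

\begin{proof}
Let $\mathfrak M$ be the set of maps $\Phi_D$ with $D\in\cl D\otimes M_n$ unitary and $n\in\bb N$. Thus $\mathfrak M\subseteq\mathfrak D_{{\rm q},\cl D}(H)\subseteq\mathfrak D_{{\rm qa},\cl D}(H)$.

Let $\Phi\in\mathfrak D_{{\rm qa},\cl D}(H)$. By Theorem \ref{th_types}, $\Phi=\Phi_{\exp(ig)}$, where $g=g^*\in\cl D\wt\cl N$ and $\cl N$ is an ultraproduct of algebras $M_{n_\iota}$. We claim that $\Phi$ is in the closure of $\mathfrak M$. By Kaplansky's Density Theorem, we may assume that $g=\sum_{j=1}^ra_j\otimes b_j$, with $a_j$ and $b_j$ self-adjoint. Lift $b_j$ to a bounded self-adjoint family $(b_{j,\iota})_\iota$, and set $g_\iota=\sum_ja_j\otimes b_{j,\iota}$. Expanding the exponentials in power series shows that $\Phi_{\exp(ig_\iota)}(x)\to\Phi(x)$ in norm along the ultrafilter, for every $x$. This proves the claim, and shows that the three sets above have the same closure.

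For the converse we use the ultraproduct argument of \cite[Theorem 3.4]{ctt}. Let $\Phi$ be normal, unital and trace-preserving, and suppose that it is the limit of a net $(\Phi_{D_\iota})$ in $\mathfrak M$. Let $(\cl N,\tau)$ be the ultraproduct of the corresponding matrix algebras along an ultrafilter refining the order filter, and let $d_{i,j}\in\cl N$ be the class of the $(i,j)$-entries of the $D_\iota$. Then $D=(d_{i,j})_{i,j}$ is a contraction in $\cl B(H)\wt\cl N$. The normal maps $\Phi_D$ and $\Phi$ agree on matrix units, and are therefore equal. Since $\Phi$ is unital, $D^*D=1$. Since $\tau((DD^*)_{i,i})=\tr\Phi(\epsilon_{i,i})=1$ for all $i$, also $DD^*=1$. As $\Phi$ is a $\cl D'$-bimodule map, $\Phi\in\mathfrak D_{{\rm qa},\cl D}(H)$.
\end{proof}

Trace preservation has to be assumed in Corollary \ref{c_closure}. Indeed, the unilateral shift $S$ is a strong limit of unitaries, and $x\mapsto S^*xS$ does not preserve the trace.

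\section{Algebras with a diffuse centre}\label{s_centre}

We turn to von Neumann algebras that need not be factors. All algebras $\cl A$ in this section are $\sigma$-finite. Our first result is a version of Theorem \ref{th_main} in which the ancilla is the relative commutant $\cl A'\cap\cl M$, and so may vary over $\cl Z(\cl A)$.

\begin{theorem}\label{th_central}
Let $\nph$ be a weight on $\cl A$. For a map $\Phi:\cl A\to\cl A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is absolutely dilatable;
\item[(ii)] there exist an extension $(\cl M,E)$ of $\cl A$ and a unitary $D\in\cl M^{\nph\circ E}$ such that $\Phi(x)=E(D^*xD)$, $x\in\cl A$.
\end{itemize}
Such a map is inner if and only if one can take $\cl M=\cl A\vee(\cl A'\cap\cl M)$ in {\rm (ii)}.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $(\cl M_0,\omega,J,U)$ be a dilation, and identify $\cl A$ with $J(\cl A)$. Let $\cl M=\cl M_0\rtimes_U\bb Z$, with canonical expectation $F$ onto $\cl M_0$, and let $D$ be the canonical unitary with $D^*zD=U(z)$, $z\in\cl M_0$. Set $E=E_J\circ F$. Since $F(D^*zD)=U(F(z))$ for $z\in\cl M$, conjugation by $D$ preserves $\nph\circ E=\omega\circ F$. Clearly, $E(D^*xD)=\Phi(x)$.

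(ii)$\Rightarrow$(i) Let $(\hat{\cl M},\hat E)$ be the free product, with amalgamation over $\cl A$, of copies $(\cl M_k,E_k)$, $k\in\bb Z$, of $(\cl M,E)$. We use the following standard properties (see \cite[Section 2]{ueda}). The pair $(\hat{\cl M},\hat E)$ is an extension of $\cl A$. There is an $\hat E$-preserving automorphism $S$ that fixes $\cl A$ pointwise and shifts $\cl M_k$ onto $\cl M_{k+1}$. For $K\subseteq\bb Z$, there is an $\hat E$-preserving normal expectation $F_K$ onto $\cl A\vee\bigvee_{k\in K}\cl M_k$, and it restricts to $E_l$ on $\cl M_l$ for $l\notin K$.

Let $D_k\in\cl M_k$ be the copy of $D$, and set $U(z)=D_0^*S(z)D_0$. Since $\nph\circ\hat E=(\nph\circ E_0)\circ F_{\{0\}}$, the automorphism $U$ preserves $\nph\circ\hat E$. Formula (\ref{eq_Un}) holds, with $J$ the inclusion, and $F_{\{0,\dots,n-2\}}$ maps $U^n(x)$ to $U^{n-1}(\Phi(x))$. Hence $\hat E(U^n(x))=\Phi^n(x)$ for all $n$.

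The last assertion follows from Lemma \ref{l_inner}, on restricting $E$ to $\cl A\vee(\cl A'\cap\cl M)$.
\end{proof}

We say that $(\cl A,\nph)$ has the \emph{exact factorisation property} if every inner absolutely dilatable map on $\cl A$ has an exact factorisation. This property holds for a direct sum if and only if it holds for each summand. Indeed, a map on a summand can be extended by the identity, and exact factorisations can be cut down by central projections. Conversely, by Theorem \ref{th_central}, an inner absolutely dilatable map restricts to such a map on each summand, and the tensor product of the ancillas of the restrictions serves for all of them.

The counterexamples below act on algebras $\cl A=M_k\otimes\cl Q$ and fix $1\otimes\cl Q$ pointwise. Suppose that such a map $\Phi$ equals $\Phi_D$, for a unitary $D=(d_{i,j})_{i,j}\in\cl A\wt\cl N$. As in the proof of \cite[Theorem 2.3]{ctt}, for a unitary $u\in1\otimes\cl Q$, identified with $u\otimes 1$, we have
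$$(\id\otimes\psi)\big((uD-Du)^*(uD-Du)\big)=2-\Phi(u^*)u-u^*\Phi(u)=0.$$
Thus $D$ commutes with $\cl Q$, and we obtain
\begin{equation}\label{eq_gram}
d_{i,j}\in\cl Z(\cl Q)\wt\cl N,\qquad (\id\otimes\psi)(d_{i,j}^*d_{l,m})=\Phi(\epsilon_{i,l})_{j,m}.
\end{equation}

\begin{theorem}\label{th_weights}
The following are equivalent:
\begin{itemize}
\item[(i)] $(\cl A,\nph)$ has the exact factorisation property for every weight $\nph$;
\item[(ii)] $(\cl A,\nph)$ has the exact factorisation property for every faithful normal state $\nph$;
\item[(iii)] $\cl A$ is a direct sum of factors and an abelian algebra.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. Since the only inner unital map on an abelian algebra is the identity, (iii)$\Rightarrow$(i) follows from Theorem \ref{th_main}.

(ii)$\Rightarrow$(iii) If (iii) fails, then $\cl A$ has a non-zero direct summand with diffuse centre and no abelian part. By the type decomposition, we may pass to a summand and assume that $\cl A=M_k\otimes\cl Q$, where $2\leq k<\infty$ and $\cl Z(\cl Q)$ is diffuse. Fix a faithful normal state $\omega$ on $\cl Q$ and a self-adjoint element $h\in\cl Z(\cl Q)$ without eigenvalues. Put
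$$\rho_2=\dots=\rho_k=(e^h+k-1)^{-1},\qquad \rho_1=e^h\rho_2,$$
and define
$$F(x)=\sum_{i=1}^k\rho_ix_{i,i},\qquad \nph=\omega\circ F,\qquad \Phi(x)=1\otimes F(x).$$
The map $\Phi$ is inner, with Kraus operators $\epsilon_{i,j}\otimes\rho_i^{1/2}$. To see that it is absolutely dilatable, apply Theorem \ref{th_central} to $\cl M=M_k\otimes M_k\otimes\cl Q$, with $\cl A$ on the first and third legs, $E=\id\otimes F$, and $D$ the flip of the first two legs.

Suppose that $D=(d_{i,j})_{i,j}$ is an exact factorisation of $\Phi$ with ancilla $(\cl N,\psi)$, and let $d=d_{1,2}$. By (\ref{eq_gram}), $d\in\cl Z(\cl Q)\wt\cl N$ and $(\id\otimes\psi)(d^*d)=\rho_1\neq0$. On $M_k\otimes\cl Z(\cl Q)$, the automorphism $\sigma_t^\nph$ is conjugation by ${\rm diag}(\rho_1^{it},\dots,\rho_k^{it})$. As $D$ is in the centraliser,
$$(e^{ith}\otimes1)(\id\otimes\sigma_t^\psi)(d)=d,\ \ \ t\in\bb R.$$
Hence the unitary group $e^{ith}\otimes\Delta_\psi^{it}$ on $L^2(\cl Z(\cl Q),\omega)\otimes L^2(\cl N,\psi)$ has a non-zero fixed vector. However, its spectral measure at any elementary tensor is a convolution with an atomless measure, and is therefore atomless. The projection onto the fixed vectors thus vanishes, a contradiction.
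\end{proof}

The modular obstruction in the last proof disappears when $\nph$ is a trace, and a different argument is required. Let $\mu$ be a central unitary in a von Neumann algebra. A \emph{$\mu$-system} is a tuple $(u,v,w,a,b)$ of unitaries such that
\begin{equation}\label{eq_sys}
\begin{aligned}
uv&=\mu w, &\qquad au^*a^*&=u, &\qquad av^*a^*&=w,\\
vu&=\mu^*w, & bv^*b^*&=v, & bu^*b^*&=w.
\end{aligned}
\end{equation}
The next lemma is a variant of \cite[Theorem 1.2]{nps}. We include a proof, which incorporates the standard argument for the relative property (T) of $\bb Z^2$ in $\bb Z^2\rtimes{\rm SL}_2(\bb Z)$ (see \cite{bu}).

\begin{lemma}\label{l_rigid}
Let $\cl N$ be a von Neumann algebra with a faithful normal tracial state, and let $\cl S\subseteq\cl N$ be $\|\cdot\|_2$-separable. Then $\cl S$ contains a $\mu$-system for at most countably many $\mu\in\bb T$.
\end{lemma}

\begin{proof}
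Otherwise, $\cl S$ contains systems for uncountably many parameters, no two of which differ by a root of unity. By separability, there is a sequence of pairs of systems, with distinct parameters from this set, whose mutual $\|\cdot\|_2$-distances tend to zero.

Consider one such pair $(u,v,w,a,b)$ and $(u',v',w',a',b')$, with parameters $\mu$ and $\mu'$. Define $\tilde u$ on $L^2(\cl N)$ by $\tilde u\xi=u\xi u'^*$, and define $\tilde v,\tilde w,\tilde a,\tilde b$ in the same way. These operators form a $\nu$-system, where $\nu=\mu\overline{\mu'}$. Conjugation by them gives a $1$-system $(\hat u,\hat v,\hat w,\hat a,\hat b)$ on the space of Hilbert--Schmidt operators on $L^2(\cl N)$. The unitaries $\hat u$ and $\hat v$ commute, and have no common non-zero fixed vector. Indeed, such a vector would yield a non-zero finite dimensional subspace reducing $\tilde u$ and $\tilde v$. Taking determinants in $\tilde u\tilde v=\nu^2\tilde v\tilde u$, we would find that $\nu$ is a root of unity.

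Let $m$ be the joint spectral measure of $(\hat u,\hat v)$ at the rank one projection onto $\bb C1$, viewed as a probability measure on $(\bb R/2\pi\bb Z)^2$. Then $m(\{0\})=0$. By (\ref{eq_sys}), conjugation by $\hat a$ and $\hat b$ acts on the bounded Borel functions of $(\hat u,\hat v)$ through the maps
$$g_1(s,t)=(-s,-s-t),\qquad g_2(s,t)=(-s-t,-t).$$
Along our sequence of pairs, the rank one projection is asymptotically fixed by $\hat u,\hat v,\hat a$ and $\hat b$. The corresponding measures $m_n$ therefore concentrate at $0$, and $\|(g_j)_*m_n-m_n\|\to0$ for $j=1,2$.

Push $m_n$ forward to the real projective line by the map $(s,t)\mapsto[s:t]$ on $(-\pi,\pi]^2\setminus\{0\}$, which is equivariant near $0$. Any weak* cluster point of the resulting probability measures is invariant under $[s:t]\mapsto[s:s+t]$ and under $[s:t]\mapsto[s+t:t]$. The only probability measure invariant under the first map is the point mass at $[0:1]$, and the only one invariant under the second is the point mass at $[1:0]$. This is a contradiction.
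\end{proof}

We next encode the relations (\ref{eq_sys}) in a dilatable map.

\begin{lemma}\label{l_code}
Let $\cl Q$ be a $\sigma$-finite von Neumann algebra with a tracial weight $\tau_{\cl Q}$, let $\mu\in\cl Z(\cl Q)$ be a unitary, and let $k\geq9$. There is an inner absolutely dilatable map $\Phi_\mu$ on $(M_k\otimes\cl Q,\tr\otimes\tau_{\cl Q})$ with the following property: if $\Phi_\mu$ has an exact factorisation with a tracial ancilla $\cl N$, then $\cl Z(\cl Q)\wt\cl N$ contains a $\mu$-system.
\end{lemma}

\begin{proof}
For operators $e,u,v,w,a,a',y$ commuting with $\mu$, define the $4\times4$ matrix
$$C_\mu(e,u,v,w;a,a',y)=\frac1{\sqrt2}\begin{pmatrix}X&a'I_2\\ aI_2&-Y\end{pmatrix},$$
where
$$X=\frac1{\sqrt2}\begin{pmatrix}e&v\\u&-\mu w\end{pmatrix},\qquad Y=\frac1{\sqrt2}\begin{pmatrix}e&u\\w&y\end{pmatrix}.$$
It is an isometry if and only if
\begin{equation}\label{eq_C}
X^*X+a^*aI_2=2I_2,\qquad Y^*Y+a'^*a'I_2=2I_2,\qquad X^*a'=a^*Y.
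\end{equation}
We will work with $k\times k$ matrices of the shape
\begin{equation}\label{eq_shape}
e\ \oplus\ C_\mu(e,u,v,w;a,a',y)\ \oplus\ C_{\mu^*}(e,v,u,w;b,b',y')\ \oplus\ eI_{k-9}.
\end{equation}
Having this shape amounts to a finite set of linear relations among the entries, with coefficients in $\cl Z(\cl Q)$.

Let $\Gamma=\bb Z^2\rtimes{\rm SL}_2(\bb Z)$ act trivially on $\cl Q$, and let $\tilde{\cl Q}$ be the crossed product twisted by the $2$-cocycle
$$c\big((m,g),(m',g')\big)=\mu^{\det(m,gm')}.$$
Thus $\tilde{\cl Q}$ is generated by $\cl Q$ and unitaries $\lambda_\gamma$, $\gamma\in\Gamma$, which commute with $\cl Q$ and satisfy $\lambda_\gamma\lambda_{\gamma'}=c(\gamma,\gamma')\lambda_{\gamma\gamma'}$. The canonical expectation $F:\tilde{\cl Q}\to\cl Q$ is faithful and normal, and $\tau_{\cl Q}\circ F$ is a trace. Let $u,v,w,a,b$ be the unitaries corresponding to the group elements
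$$\begin{pmatrix}1\\0\end{pmatrix},\quad \begin{pmatrix}0\\1\end{pmatrix},\quad \begin{pmatrix}1\\1\end{pmatrix},\quad -\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad -\begin{pmatrix}1&0\\1&1\end{pmatrix},$$
respectively. They form a $\mu$-system. Let $D_\mu$ be the matrix (\ref{eq_shape}) with
$$e=1,\quad a'=a^*,\quad b'=b^*,\quad y=-\mu^*aw^*a^*,\quad y'=-\mu bw^*b^*.$$
In the first $4\times4$ block, $X$ is unitary and $Y=aX^*a^*$ by (\ref{eq_sys}), so this block is unitary. The same holds for the second block, by symmetry. Set
$$\Phi_\mu(x)=(\id\otimes F)(D_\mu^*xD_\mu),\ \ \ x\in M_k\otimes\cl Q.$$
The entries of $D_\mu$ commute with $\cl Q$. Hence $\Phi_\mu$ fixes $1\otimes\cl Q$ pointwise, and it is inner and absolutely dilatable by Lemma \ref{l_inner} and Theorem \ref{th_central}.

Now let $D=(d_{i,j})_{i,j}$ be an exact factorisation of $\Phi_\mu$ with a tracial ancilla $(\cl N,\psi)$. By (\ref{eq_gram}), its entries lie in the finite algebra $\cl Z(\cl Q)\wt\cl N$. For $c_{i,j}\in\cl Z(\cl Q)$ we have
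$$(\id\otimes\psi)\Big(\Big|\sum_{i,j}c_{i,j}d_{i,j}\Big|^2\Big)=\sum_{i,j,l,m}c_{i,j}^*c_{l,m}\Phi_\mu(\epsilon_{i,l})_{j,m},$$
and the same identity holds for $D_\mu$ and $F$. By faithfulness, $D$ satisfies every linear relation satisfied by $D_\mu$. Thus $D$ has the shape (\ref{eq_shape}), and we now use the letters in (\ref{eq_shape}) for the entries of $D$.

The entry $e$ is unitary. Multiplying $D$ on the left by $e^*$, we may assume that $e=1$. Comparing the diagonal entries in the first identity of (\ref{eq_C}), for each of the two blocks, gives
$$1+u^*u=v^*v+w^*w,\qquad 1+v^*v=u^*u+w^*w.$$
Hence $w^*w=1$. The $(1,1)$-entry of the second identity of (\ref{eq_C}) now gives $a'^*a'=1$, and that of the third gives $a'=a^*$. By finiteness, $a$ is unitary. Therefore $X^*X=I_2$ and $Y=aX^*a^*$. The former shows that $u,v,w$ are isometries, hence unitaries, and that $uv=\mu w$. The latter shows that $au^*a^*=u$ and $av^*a^*=w$. The second block yields the remaining relations in (\ref{eq_sys}) in the same way.
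\end{proof}

Taking $\cl Q=\bb C$ and applying Lemma \ref{l_rigid}, we see that the ancilla in Corollary \ref{c_BH} has to depend on the map, even in finite dimensions.

\begin{corollary}\label{c_universal}
Let $k\geq9$. A finite tracial von Neumann algebra with separable predual is an ancilla for the factorisable channel $\Phi_\mu:M_k\to M_k$ for at most countably many $\mu\in\bb T$. In particular, no such algebra is an ancilla for all factorisable channels on $M_k$.
\end{corollary}

\begin{theorem}\label{th_traces}
Let $\tau$ be a tracial weight on $\cl A$. Assume that $\cl A$ has no direct summand with diffuse centre that is of type ${\rm I}_k$ for some $3\leq k\leq8$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\cl A,\tau)$ has the exact factorisation property;
\item[(ii)] $\cl A$ is a direct sum of factors and algebras of types ${\rm I}_1$ and ${\rm I}_2$.
\end{itemize}
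\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) In view of Theorem \ref{th_weights}, only the case $\cl A=M_2\otimes L^\infty(\Omega)$ needs attention. An inner, unital, trace-preserving map on $\cl A$ is a measurable field $(\Phi_s)_{s\in\Omega}$ of unital channels on $M_2$. By K\"ummerer's theorem \cite{ku2} and Carath\'eodory's theorem, there is an $r$ such that every unital channel on $M_2$ is a convex combination of $r$ unitary conjugations. A continuous surjection between compact metric spaces has a Borel section, so we can write
$$\Phi_s(x)=\sum_{j=1}^rc_j(s)u_j(s)^*xu_j(s),$$
with measurable convex coefficients $c_j$ and measurable unitaries $u_j$. Divide $(0,1)$ into consecutive intervals of lengths $c_1(s),\dots,c_r(s)$, and let $D(s,t)=u_j(s)$ for $t$ in the $j$-th interval. Then $D$ is an exact factorisation with ancilla $L^\infty(0,1)$.

(i)$\Rightarrow$(ii) If (ii) fails, then $\cl A$ has a summand with diffuse centre that is properly infinite, of type ${\rm II}_1$, or of type ${\rm I}_k$ with $9\leq k<\infty$. We may thus assume that $\cl A=M_k\otimes\cl Q$, where $k\geq9$ and $\cl Z(\cl Q)=L^\infty(\Omega)$ for an atomless probability space $\Omega$. Choose a measurable function $\mu:\Omega\to\bb T$ that takes each value on a null set, and let $\Phi_\mu$ be the map from Lemma \ref{l_code}.

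Suppose that $D$ is an exact factorisation of $\Phi_\mu$ with ancilla $(\cl N,\psi)$. Since $\sigma^\tau$ is trivial, $D\in\cl A\wt\cl N^\psi$, and so we may assume that $\psi$ is a trace. By Lemma \ref{l_code}, $L^\infty(\Omega)\wt\cl N$ contains a $\mu$-system. The elements of this algebra, regarded as vectors in the Bochner space $L^2(\Omega;L^2(\cl N))$, are essentially separably valued functions. By Kaplansky's Density Theorem, they are almost everywhere $\|\cdot\|_2$-limits of uniformly bounded sequences of simple $\cl N$-valued functions. They therefore take values in $\cl N$, and products and adjoints are computed pointwise almost everywhere.

Consequently, a single $\|\cdot\|_2$-separable subset of $\cl N$ contains a $\mu(s)$-system for almost every $s\in\Omega$. Since $\mu$ takes uncountably many values on every set of full measure, this contradicts Lemma \ref{l_rigid}.
\end{proof}

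We have not been able to decide whether $M_k\otimes L^\infty(0,1)$, with its trace, has the exact factorisation property when $3\leq k\leq8$, or whether Corollary \ref{c_universal} holds in these dimensions.

\begin{thebibliography}{99}

\bibitem{ade}
{\sc C. Anantharaman-Delaroche},
{\it On ergodic theorems for free group actions on noncommutative spaces},
Probab. Theory Related Fields 135 (2006), 520--546.

\bibitem{bctt}
{\sc G. Baziotis, A. Chatzinikolaou, I. G. Todorov and L. Turowska},
{\it Cantor correlations II. Synchronicity and bisynchronicity},
arXiv:2611.22048.

\bibitem{bs}
{\sc D. P. Blecher and R. R. Smith},
{\it The dual of the Haagerup tensor product},
J. London Math. Soc. 45 (1992), 126--144.

\bibitem{bu}
{\sc M. Burger},
{\it Kazhdan constants for ${\rm SL}(3,\bb Z)$},
J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem{ctt}
{\sc A. Chatzinikolaou, I. G. Todorov and L. Turowska},
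{\it Absolutely dilatable bimodule maps},
arXiv:2411.08086, version of August 2026.

\bibitem{cd}
{\sc F. Combes and C. Delaroche},
{\it Groupe modulaire d'une esp\'erance conditionnelle dans une alg\`ebre de von Neumann},
Bull. Soc. Math. France 103 (1975), 385--426.

\bibitem{dlem}
{\sc C. Duquet and C. Le Merdy},
{\it A characterization of absolutely dilatable Schur multipliers},
arXiv:2303.08436.

\bibitem{hm}
{\sc U. Haagerup and M. Musat},
{\it Factorization and dilation problems for completely positive maps on von Neumann algebras},
Comm. Math. Phys. 303 (2011), 555--594.

\bibitem{kraus}
{\sc J. Kraus},
{\it The slice map problem for $\sigma$-weakly closed subspaces of von Neumann algebras},
Trans. Amer. Math. Soc. 279 (1983), 357--376.

\bibitem{ku1}
{\sc B. K\"ummerer},
{\it Markov dilations on $W^*$-algebras},
J. Funct. Anal. 63 (1985), 139--177.

\bibitem{ku2}
{\sc B. K\"ummerer},
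{\it Markov dilations on the $2\times2$ matrices},
Lecture Notes in Math. 1132, Springer, 1985, 312--323.

\bibitem{mr}
{\sc M. Musat and M. R{\o}rdam},
{\it Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla} (with an appendix by N. Ozawa),
Comm. Math. Phys. 375 (2020), 1761--1776.

\bibitem{nps}
{\sc R. Nicoara, S. Popa and R. Sasyk},
{\it On ${\rm II}_1$ factors arising from $2$-cocycles of $w$-rigid groups},
J. Funct. Anal. 242 (2007), 230--246.

\bibitem{oz}
{\sc N. Ozawa},
{\it There is no separable universal ${\rm II}_1$-factor},
Proc. Amer. Math. Soc. 132 (2004), 487--490.

\bibitem{tak72}
{\sc M. Takesaki},
{\it Conditional expectations in von Neumann algebras},
J. Funct. Anal. 9 (1972), 306--321.

\bibitem{tak}
{\sc M. Takesaki},
{\it Theory of operator algebras II},
Springer, 2003.

\bibitem{ueda}
{\sc Y. Ueda},
{\it Amalgamated free product over Cartan subalgebra},
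Pacific J. Math. 191 (1999), 359--392.

\end{thebibliography}

\end{document}
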